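\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{maincor}{Main Corollary}
\newtheorem*{quest}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\fC{\mathbb{C}}
\def\fR{\mathbb{R}}
\def\fZ{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\eps{\epsilon}

\begin{document}

\title{On the scaling at the boundary of symplectic Siegel disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The boundary of a self-similar quadratic Siegel disk scales anomalously at the critical point: its scaling ratio is at least $\alpha^\gamma$, where $\alpha$ is the ratio for the rigid rotation and $\gamma<1$. This phenomenon was first studied as a model for the breakup of invariant curves of symplectic maps.

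We prove anomalous scaling in the symplectic setting itself, for the semi-standard map and all its analogues with non-negative coefficients. For every Diophantine rotation number the linearizing map $w$, of radius of convergence $r$, satisfies
$$w'(z)\ge c\,(r-z)^{\gamma-1},\qquad 0\le z<r,$$
where $\gamma\in(0,1)$ depends only on the Diophantine exponent. Hence the boundary of the Siegel disk has no $C^1$ subarc, and its parametrization is nowhere H\"older of exponent greater than $\gamma$. For quadratic irrationals the bound $\alpha^\gamma$ holds with an absolute $\gamma$. The method also applies to invariant tori of any dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{definition}
Let $F(w)=\sum_{k\ge1}F_kw^k$ be a non-zero entire function with all $F_k\ge0$. The automorphism $S_F$ of $\fC\times\fC^*$ is
$$S_F(w,\ell)=\big(w\ell e^{-F(w)},\ \ell e^{-F(w)}\big).$$
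\end{definition}

In the coordinates $w=e^{ix}$, $\ell=e^{iy}$ this is the symplectic map $y'=y+iF(e^{ix})$, $x'=x+y'$. The choice $F(w)=w$ gives the \emph{semi-standard map} of Greene and Percival \cite{GP}, that is, the standard map with one of the two exponentials in the sine deleted.

Write $\|x\|$ for the distance from $x$ to $\fZ$. Throughout, $\theta$ is Diophantine of exponent $\tau\ge1$:
\begin{equation}\label{dioph}
\|n\theta\|\ge c_0n^{-\tau},\qquad n\ge1 .
\end{equation}
Set $\mu=e^{2\pi i\theta}$ and $D(x)=4\sin^2\pi x$. The fixed point $(0,\mu)$ of $S_F$ is the center of an invariant disk, parametrized by
$$\Phi(z)=\Big(w(z),\frac{w(z)}{w(z/\mu)}\Big),\qquad w(z)=ze^{u(z)},\qquad u(z)=\sum_{n\ge1}u_nz^n .$$
The conjugacy equation $S_F(\Phi(z))=\Phi(\mu z)$ reads
\begin{equation}\label{lindstedt}
D(n\theta)\,u_n=[z^n]\,F\big(ze^{u(z)}\big).
\end{equation}
The coefficients of $u$ and $w$ are non-negative. Their common radius of convergence $r$ is positive and finite, and $\Phi$ is continuous and injective on $\{|z|\le r\}$ (see Section \ref{disk}). The image of $\{|z|<r\}$ is the \emph{Siegel disk}. Its boundary is the last of a family of invariant curves with rotation number $\theta$.

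For quadratic polynomials the corresponding curve is well understood. Manton and Nauenberg \cite{MN} and Widom \cite{Wid} found numerically that it is self-similar at the critical point. McMullen \cite{McM} proved this for every quadratic irrational $\theta$. Let $p_n/q_n$ be the convergents of such a $\theta$, let $s$ be the period of its continued fraction, and define $\alpha$ by
$$\|q_{n+s}\theta\|=\alpha\,\|q_n\theta\|\quad\text{for large } n.$$
Let $\lambda$ be the scaling ratio of the closest returns to the critical point over one period.

\begin{theorem}[Buff and Henriksen \cite{BH}; Gaidashev \cite{Gai}]\label{quadratic}
For the quadratic Siegel disk, $\alpha<|\lambda|<1$. Moreover, $|\lambda|\ge\alpha^\gamma$ for some $\gamma<1$ depending only on the largest partial quotient of $\theta$.
\end{theorem}

The quadratic theory has since been extended to unbounded rotation numbers by Dudko, Lim and Lyubich \cite{DL,DLL}. All of it relies on a critical point and on conformal geometry in the plane.

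For symplectic maps neither is available. Shenker and Kadanoff \cite{SK} and MacKay \cite{Mac} predicted that a critical invariant curve is conjugate to the rotation by a map which is only H\"older. For the golden mean the measured exponent is about $0.72$ \cite{OP}. Koch \cite{Koch} proved, starting from a computer-assisted renormalization fixed point, that the Hamiltonians on its strong local stable manifold have non-differentiable golden invariant tori.

For the semi-standard map, Davie \cite{Dav} determined $\log r$ up to a bounded error in terms of the Bryuno sum; see \cite{CM} for a generalization. The boundary curve was recently studied numerically by Tangerman \cite{Tan}. He conjectured that for $\theta$ of bounded type its parametrization is $C^1$ (Conjecture 1), but fails to be $C^p$ for some $p<3$ (Conjecture 2).

\begin{quest}
Does the anomalous scaling of Theorem \ref{quadratic} occur for symplectic Siegel disks?
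\end{quest}

It does, for every Diophantine rotation number. The point $\Phi(r)$ takes the place of the critical point.

\begin{mainthm}
For every $\tau\ge1$ there is $\gamma=\gamma(\tau)\in(0,1)$ with the following property. For every $F$ as above and every $\theta$ satisfying \eqref{dioph}, there is $c>0$ such that
\begin{align}
w'(z)&\ge c\,(r-z)^{\gamma-1}, && 0\le z<r,\label{main1}\\
\max_{0\le x\le\delta}\big|w(re^{2\pi ix})-w(r)\big|&\ge c\,\delta^{\gamma}, && 0<\delta\le1.\label{main2}
\end{align}
\end{mainthm}

\begin{remark}
The theorem disproves Conjecture 1 of \cite{Tan} and proves Conjecture 2. It is a one-sided estimate. We do not prove that the boundary is self-similar, or that $\Phi$ is H\"older with some positive exponent. The value of $1-\gamma$ given by the proof is very small.
\end{remark}

\begin{maincor}
1) The boundary of the Siegel disk is a Jordan curve with no regular $C^1$ subarc. On no arc of $\{|z|=r\}$ is $\Phi$ H\"older of exponent greater than $\gamma$.

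2) If $\theta$ is a quadratic irrational then, with the absolute constant $\gamma=\gamma(1)$,
$$\limsup_{n\to\infty}\frac{|w(\mu^{q_{n+s}}r)-w(r)|}{|w(\mu^{q_n}r)-w(r)|}\ge\alpha^\gamma .$$
In particular, the scaling ratio has modulus at least $\alpha^\gamma$ whenever it exists.
\end{maincor}

\begin{proof}
1) An iterate of $S_F$ carries any given arc to one containing $\Phi(r)$ in its interior. So the H\"older statement follows from \eqref{main2}, and it suffices to exclude a $C^1$ arc through $\Phi(r)$.

We use Lindel\"of's classical argument. Let $\Pi$ be a complex linear functional equal to $1$ on the oriented tangent at $\Phi(r)$, and put $G=\Pi\circ\Phi$. Fix a small $\eps>0$. On a short arc around $r$ the increments of $G$ lie in the sector $|\arg|\le\eps$, so $dG$ is a finite measure there, with values in this sector. Near $r$, the function $izG'(z)$ is the Poisson integral of this measure plus $O(r-|z|)$. Hence $|\arg(1+izG')|\le2\eps$ near $r$.

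Harnack's inequality for the real part of $(1+izG')^{\pi/5\eps}$ now gives $|G'(z)|=O\big((r-z)^{-5\eps/\pi}\big)$ as $z\uparrow r$. The admissible functionals $\Pi$ span the dual of $\fC^2$, so $w'$ obeys the same bound. For small $\eps$ this contradicts \eqref{main1}.

2) Write $w(rz)=\sum a_nz^n$, and set
$$\varrho(x)^2=\sum_na_nD(nx)=2\,\mathrm{Re}\big(w(r)-w(re^{2\pi ix})\big).$$
Since $\sqrt{D(x)}=|1-e^{2\pi ix}|$, the continuous even function $\varrho$ is subadditive. If the claim fails, then $\varrho(q_n\theta)^2=O(\|q_n\theta\|^{\gamma'})$ for some $\gamma'\in(\gamma,1)$.

The greedy algorithm writes any small $x>0$ as a sum of the numbers $\|q_n\theta\|\le x$, with bounded integer coefficients. Therefore $\varrho(x)^2=O(x^{\gamma'})$. Averaging over $0\le x\le1/N$ gives $\sum_{n\ge N}a_n=O(N^{-\gamma'})$. Thus $w'(z)=O\big((r-z)^{\gamma'-1}\big)$, contrary to \eqref{main1}.
\end{proof}

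To prove the Main Theorem we truncate the small divisors at a scale $\delta$ and measure how far the truncated problem can be continued. We call this distance the \emph{margin}. Near the boundary of the Siegel disk, a classical count shows that the margin is $O(\delta^{1/\tau})$. On the other hand, we show that the margin decreases at such a rate only if $w'$ grows. The role of the Koebe distortion theorem is played by a \emph{shift inequality}, which comes from the convexity of $-\log D$.

Section \ref{statements} gives the precise estimates, and a version of the theorem for tori of any dimension.

\section{Preliminaries}

Below, $C$ and $c$ denote absolute positive constants, while $C_*$ and $c_*$ may depend on $F$ and $\theta$.

\subsection{Truncated small divisors}

For $j\ge0$ let $\delta_j=8^{-j}$ and $I_j=\{x\in\fR/\fZ:\|x\|\le\delta_j\}$. In particular, $I_0$ is the whole circle. We call $j$ the \emph{level}.

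The function $-\log D$ is convex on $(0,1)$. For $j\ge1$ define a $1$-periodic function $h_j$ as follows: on $[0,1]$, $\log h_j$ is the supremum of the tangent lines to $-\log D$ at the points of $[\delta_j,1-\delta_j]$. For $j\le0$ set $h_j=0$.

For $j\ge1$ the function $h_j$ is even, continuous, and \emph{log-convex between consecutive integers}. It equals $1/D$ outside $I_j$, and $1/4\le h_j\le h_{j+1}\le1/D$. On $I_j$ it lies between $1/D(\delta_j)$ and $e^2/D(\delta_j)$. Since $16\|x\|^2\le D(x)\le40\|x\|^2$,
\begin{equation}\label{hsize}
\frac1{40}\le h_j(x)\,\max(\|x\|,\delta_j)^2\le\frac12 .
\end{equation}

The next lemma is the counting argument of Siegel \cite{Si} and Bryuno \cite{Bru}.

\begin{lemma}\label{count}
Let $j\ge1$, and let $\hat u$ solve \eqref{lindstedt} with $1/D$ replaced by $h_j$. Then $u_n\le\exp(C_*\delta_j^{1/\tau}n)\,\hat u_n$.
\end{lemma}

\begin{proof}
Iterating \eqref{lindstedt} expresses $u_n$ as a sum over rooted trees whose vertices carry positive integer masses of total $n$. A tree contributes a non-negative coefficient times $\prod_e1/D(n_e\theta)$, where $n_e$ is the mass of the subtree rooted at the vertex $e$. The same sum with $h_j$ in place of $1/D$ gives $\hat u_n$.

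Mark the vertices with $\|n_e\theta\|<\eta$, and put $N=(c_0/2\eta)^{1/\tau}$. The marked vertices form a forest. By \eqref{dioph}, a leaf $e$ of this forest has $n_e\ge N$, and a marked vertex $e$ with exactly one successor $e'$ has $n_e-n_{e'}\ge N$. These masses lie in disjoint parts of the tree. The other marked vertices are no more numerous than the leaves. So there are at most $2n/N$ marked vertices.

If $\delta_{j+l+1}\le\|x\|<\delta_{j+l}$, then $\log\big(1/(Dh_j)(x)\big)\le C(l+1)$ by \eqref{hsize}. Apply the count with $\eta=\delta_{j+l}$ and sum over $l\ge0$.
\end{proof}

\subsection{The Siegel disk}\label{disk}

Since $h_j$ is bounded, $\hat u$ converges near $0$ by the implicit function theorem. Lemma \ref{count} then gives $r>0$.

The following observation is well known; see \cite{Tan}. Choose $k$ with $F_k>0$. For $0<z<r$ we have
$$4u(z)\ge F(ze^{u(z)})\ge F_kz^ke^{ku(z)}.$$
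Therefore $r<\infty$ and $u(r)<\infty$, and $\Phi$ is continuous on the closed disk.

Suppose $\Phi(z_1)=\Phi(z_2)$. Iterating $S_F$ gives $\Phi(\zeta z_1)=\Phi(\zeta z_2)$ for $|\zeta|=1$, hence for $|\zeta|\le1$. Differentiating at $\zeta=0$ gives $z_1=z_2$. So $\Phi$ is injective.

\subsection{Path sums}

From now on $z\in[r/2,r)$ is fixed, and
$$\Xi=1+zu'(z).$$
No constant will depend on $z$.

Sequences are indexed by $n\ge0$ and multiplied by convolution. We write $|W|$ for the $\ell^1$ norm, $e_0,e_1$ for the first two basis vectors, and $h_j\cdot W$ for the sequence $h_j(n\theta)W_n$. Inequalities between sequences are termwise. Put $F^{(1)}(w)=wF'(w)$ and
$$f(W)=F(ze_1e^W),\qquad V(W)=F^{(1)}(ze_1e^W),\qquad U=(u_nz^n),\qquad v=V(U).$$
The derivative of $f$ at $W$ is convolution with $V(W)$. Equation \eqref{lindstedt} says that $U_n=f(U)_n/D(n\theta)$ for $n\ge1$.

For a sequence $V\ge0$ with $V_0=0$, define $g^j_0=1$ and
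$$g^j_n(x)=\sum_{0=n_0<\dots<n_p=n}\ \prod_{i=1}^pV_{n_i-n_{i-1}}\,h_j(x+n_i\theta).$$
Set
$$\xi^j_n=g^j_n(0),\qquad X_j(x)=\sum_{n\ge0}g^j_n(x),\qquad \chi_j=X_j(0).$$
We show the dependence on $V$ in square brackets. Without brackets, $V=v$ unless stated otherwise.

Differentiating \eqref{lindstedt} shows that $nU_n$ is the path sum at $x=0$, with $V=v$ and with $1/D$ in place of $h_j$. Hence $\chi_j=1$ for $j\le0$, and
$$1\le\chi_1\le\chi_2\le\dots\le\Xi .$$

Let $\omega_j(x)=8^{-l/2}$, where $l\ge0$ is the least integer with $x\in I_{j-l}$. For $1\le j\le k$ define
$$b_{j,k}=\sum_{n\ge1}\xi^k_n\,\omega_j(n\theta),\qquad \Gamma_{j,k}(x)=\sum_{n\ge1,\ x+n\theta\in I_j}g^k_n(x).$$
Both measure the weight of paths that end near a resonance. The next proposition, proved in Section \ref{shift}, controls paths starting at any $x$ by paths starting at $0$.

\begin{proposition}[Shift inequality]\label{shiftprop}
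Let $1\le j\le k$ and $\rho=8^{k-j}$. For any $V$, the quantities formed with $V$ satisfy
$$X_k(x)\le C\rho^2(1+b_{j,k})\,\chi_k,\qquad \Gamma_{j,k}(x)\le C\rho^2\,b_{j,k}(1+b_{j,k})\qquad(x\in I_j).$$
For every $x$, they satisfy $X_k(x)\le2\delta_k^{-2}\chi_k^2$.
\end{proposition}

\subsection{The truncated equation and its margin}

Let $j\ge1$, and let $\Delta\ge0$ be in $\ell^1$. Define $W=W^j(\Delta)$ by
\begin{equation}\label{trunc}
W=U+\Delta+h_j\cdot\big(f(W)-f(U)\big).
\end{equation}
Since $f(W)_n$ involves only $W_0,\dots,W_{n-1}$, this determines $W$, and $W^j(0)=U$. We write $\chi_j(\Delta)$ for $\chi_j[V(W^j(\Delta))]$.

We have $U-h_j\cdot f(U)\ge0$. By induction, each $W_n$ with $n\ge1$ is therefore a polynomial with non-negative coefficients in $e^{\Delta_0},\Delta_1,\Delta_2,\dots$. The same holds for $V(W)_n$ and for the path sums formed with $V(W)$. This has three consequences, which we use without further comment. All these quantities, and their non-negative linear combinations, are
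\begin{itemize}
\item non-decreasing in $\Delta$; in particular $V(W)\ge v$;
\item convex along every ray $s\mapsto\Delta+s\Delta'$ with $\Delta'\ge0$;
\item log-convex in $\Delta_0$.
\end{itemize}

\begin{lemma}\label{smooth}
The function $\chi_j(\Delta)$ is continuous with values in $[1,\infty]$. Where it is finite, $W^j(\Delta)$ lies in $\ell^1$ and is analytic in $\Delta$, and
\begin{equation}\label{ward}
\frac{\partial W_{m+n}}{\partial\Delta_m}=g^j_n[V(W)](m\theta),\qquad \frac{\partial|W|}{\partial\Delta_m}=X_j[V(W)](m\theta).
\end{equation}
In particular, $\partial|W|/\partial\Delta_0=\chi_j(\Delta)$.
\end{lemma}

\begin{proof}
The function is lower semicontinuous, being a sum of non-negative continuous functions. Suppose it is finite at $\Delta$. Then $|f(W)|\le|V(W)|\le4\chi_j(\Delta)$, so $W\in\ell^1$.

The linearization of \eqref{trunc} is $dW=d\Delta+h_j\cdot(V(W)\,dW)$. Its solution is given by the path sums in \eqref{ward}. The solution operator has norm at most $\sup_xX_j[V(W)](x)$ on $\ell^1$, and this is finite by Proposition \ref{shiftprop}. The implicit function theorem now gives the remaining claims.
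\end{proof}

\begin{definition}
The \emph{margin} at level $j\ge1$ is the unique $T_j>0$ such that $\chi_j(T_je_0)=2\chi_j$.
\end{definition}

\section{Statement of results}\label{statements}

The Main Theorem comes from two opposite bounds on the margin.

\begin{proposition}\label{upper}
For every $j\ge1$, we have $T_j\le\log(r/z)+C_*\delta_j^{1/\tau}$.
\end{proposition}

\begin{proposition}\label{lower}
For every $\kappa>0$ there is $A$, depending only on $\kappa$, such that for each $J\ge1$ some level $j\ge J$ satisfies
$$T_j\ge c_*\,\delta_J^{\kappa}\,\Xi^{-A}.$$
\end{proposition}

\begin{proof}[Proof of the Main Theorem]
Put $y=\log(r/z)$ and $\kappa=1/2\tau$. Let $J$ be the least level with $\delta_J\le y^\tau$. The two propositions give $c_*y^{1/2}\Xi^{-A}\le C_*y$, that is,
$$\Xi\ge c_*y^{-1/2A}.$$
We may assume $A\ge1$. Since $w'(z)=e^{u(z)}\Xi\ge\Xi$, and $w'\ge1$ on $[0,r)$, we obtain \eqref{main1} with $\gamma=1-1/2A$.

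For \eqref{main2}, write $w(rz)=\sum a_nz^n$. We have
$$\int_0^\delta(\delta-x)\sin(2\pi nx)\,dx=\frac{2\pi n\delta-\sin2\pi n\delta}{(2\pi n)^2}\ge c\,\delta^3ne^{-n\delta}.$$
Hence $\max_{0\le x\le\delta}\mathrm{Im}\,w(re^{2\pi ix})\ge c\,\delta\sum na_ne^{-n\delta}\ge c_*\delta^\gamma$, while $w(r)$ is real.
\end{proof}

The proof of Proposition \ref{lower} works at levels where $\chi_j$ has not recently grown fast. These are chosen as in Pliss' lemma \cite{Pl}.

\begin{definition}
A level $j\ge1$ is \emph{regular} if $\chi_j\le8^{(j-i)/12}\chi_i$ for all integers $i\le j$.
\end{definition}

At regular levels, resonant paths are controlled by the relative growth of $\chi$. The following estimate is proved in Section \ref{harnack}.

\begin{proposition}\label{harnackprop}
If $j$ is regular, $k\ge j$ and $V\ge v$, then
$$b_{j,k}[V]\le C\sum_{l=0}^j8^{-l/4}\,\frac{\chi_k[V]-\chi_{j-l-1}}{\chi_j}.$$
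\end{proposition}

We now state the result for tori. Let $\cF(\phi)=\sum_k\cF_ke^{k\cdot\phi}$ be a non-empty finite sum over non-zero $k\in\fZ_{\ge0}^d$, with $\cF_k>0$. Consider the symplectic map
$$(\phi,p)\mapsto\big(\phi+p-\nabla\cF(\phi),\ p-\nabla\cF(\phi)\big).$$
This class contains the four-dimensional semi-standard map of Bollt and Meiss \cite{BM} with positive parameters.

Let $\theta\in\fR^d$ satisfy $\|\nu\cdot\theta\|\ge c_0|\nu|^{-\tau}$ for all non-zero $\nu\in\fZ^d_{\ge0}$, where $|\nu|=\sum\nu_i$. The invariant tori of frequency $\theta$ are given by $\phi=\log z+u(z)$, where $u=\sum_{\nu\ne0}u_\nu z^\nu$ and
$$D(\nu\cdot\theta)\,u_\nu=[z^\nu]\,\nabla\cF(\log z+u).$$
Fix $z^*\in(0,\infty)^d$. Let $u^*(\zeta)$ be the sum of the coordinates of $u(\zeta z^*)$, and let $r$ be its radius of convergence.

\begin{theorem}\label{tori}
We have $0<r<\infty$, $u^*(r)<\infty$, and $(u^*)'(\zeta)\to\infty$ as $\zeta\uparrow r$. Thus $u$ is continuous but not Lipschitz on the torus $|z_i|=rz_i^*$.

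If all coordinates of all the exponents $k$ are positive, then $(u^*)'(\zeta)\ge c\,(r-\zeta)^{\gamma-1}$ near $r$, for some $c>0$ and $\gamma<1$.
\end{theorem}

\section{An upper bound on the margin}

\begin{proof}[Proof of Proposition \ref{upper}]
The sequence $W=W^j(te_0)$ satisfies
$$W=te_0+\big(U-h_j\cdot f(U)\big)+h_j\cdot f(W).$$
If the non-negative middle term is dropped, the solution has entries $\hat u_n(ze^t)^n$ for $n\ge1$. By induction, $W_n\ge\hat u_n(ze^t)^n$.

At $t=T_j$ the sequence $W$ is summable, by Lemma \ref{smooth}. By Lemma \ref{count}, the series $u$ then converges at $z\exp(T_j-C_*\delta_j^{1/\tau})$. So this number is at most $r$.
\end{proof}

\section{A lower bound on the margin}

We begin with a crude estimate.

\begin{lemma}\label{start}
For every $j\ge1$, we have $T_j\ge c_*\delta_j^4\chi_j^{-3}$.
\end{lemma}

\begin{proof}
We may assume $T_j\le1/\chi_j$. Let $0\le t\le T_j$ and $W=W^j(te_0)$. By \eqref{ward}, $|W|\le u(r)+2$.

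The sequence $\xi=\partial_tW$ satisfies $\xi=e_0+h_j\cdot(V(W)\xi)$. So $\partial_t\xi$ solves the linearized equation with source $h_j\cdot(V'\xi^2)$, where $V'$ is the derivative of $V(W)$ in $W$ and $|V'|\le C_*$. By \eqref{hsize} and the last claim of Proposition \ref{shiftprop},
$$\partial_t\,\chi_j(te_0)\le C_*\delta_j^{-4}\chi_j^4 .$$
Integrating from $0$ to $T_j$ gives the claim.
\end{proof}

Call $\Delta\ge0$ \emph{$j$-resonant} if $\Delta_m=0$ whenever $m\theta\notin I_j$. For example, $te_0$ is $j$-resonant. The next lemma shows that, at a regular level, the margin in the direction $e_0$ controls all resonant directions. Comparing two partial derivatives along a curve in this way is an idea familiar from the differential inequalities of Aizenman and Barsky \cite{AB}.

\begin{lemma}\label{sources}
There is an absolute constant $c_1>0$ such that the following holds. Let $j$ be regular, let $\Delta$ be $j$-resonant with $|\Delta|\le c_1T_j$, and put $V=V(W^j(\Delta))$. Then
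\begin{equation}\label{bounded}
X_j[V]\le C\chi_j\quad\text{and}\quad\Gamma_{j,j}[V]\le C\qquad\text{on } I_j .
\end{equation}
\end{lemma}

\begin{proof}
By Propositions \ref{harnackprop} and \ref{shiftprop}, the bounds \eqref{bounded} hold for every $V\ge v$ with $\chi_j[V]\le2\chi_j$. So it suffices to show that $\chi_j(\Delta)\le2\chi_j$. Suppose this fails, and put
$$Y(s,t)=|W^j(s\Delta+te_0)|-|U|\ge0 .$$

By Lemma \ref{smooth}, there is $s_1\in(0,1)$ with $\chi_j(s_1\Delta)=2\chi_j$. For $0\le s\le s_1$, the equation $\chi_j(s\Delta+te_0)=2\chi_j$ defines a smooth function $t(s)\ge0$, with $t(0)=T_j$ and $t(s_1)=0$. On its graph, \eqref{ward} and \eqref{bounded} give
$$\partial_tY=2\chi_j,\qquad \partial_sY\le C\chi_j|\Delta| .$$
By convexity, $\chi_j(te_0)\le\chi_j(1+t/T_j)$ for $0\le t\le T_j$, so $Y(0,T_j)\le\frac32\chi_jT_j$. Integrating along the graph, we get
$$0\le Y(s_1,0)\le\tfrac32\chi_jT_j-2\chi_jT_j+C\chi_j|\Delta| .$$
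This is impossible if $c_1<1/2C$.
\end{proof}

We can now pass from one level to a deeper one. The point of part 2) is that the loss does not depend on the number of levels crossed.

\begin{lemma}\label{step}
Let $j$ be regular, $k>j$ and $\rho=8^{k-j}$. There is an absolute constant $c_2\in(0,1)$ such that:

1) $T_k\ge c_2\,\rho^{-8}(\chi_k/\chi_j)^{-6}\,T_j$;

2) $T_k\ge c_2T_j$, provided that $b_{j,k}\le\beta(\rho)$, where $\beta(\rho)>0$ depends only on $\rho$.
\end{lemma}

\begin{proof}
For $V\ge v$, define a positive operator on the bounded functions on $I_j$ by
$$(K_V\varphi)(x)=\sum_{n\ge1}g^j_n[V](x)\,\Big(\frac{h_k}{h_j}-1\Big)(x+n\theta)\,\varphi(x+n\theta).$$
Only the terms with $x+n\theta\in I_j$ are non-zero. Write $h_k=h_j+(h_k-h_j)$ at each point of a path and expand. For the quantities formed with $V$, this gives
\begin{equation}\label{resolvent}
X_k=\sum_{p\ge0}K_V^pX_j,\qquad \sum_{p\ge1}K_V^p1(x)=\sum_{n\ge1}g^k_n(x)\Big(1-\frac{h_j}{h_k}\Big)(x+n\theta)\le\Gamma_{j,k}(x).
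\end{equation}
By \eqref{hsize}, $h_k/h_j\le20\rho^2$. Hence
\begin{equation}\label{Knorm}
\|K_V\|\le20\rho^2\sup_{I_j}\Gamma_{j,j}[V],\qquad \|K_V-K_v\|\le20\rho^2\sup_{I_j}\big(\Gamma_{j,j}[V]-\Gamma_{j,j}\big).
\end{equation}

Now let $W=W^k(te_0)$ and $V=V(W)$. Then also $W=W^j(te_0+\Delta(t))$, where
$$\Delta(t)=(h_k-h_j)\cdot\big(f(W)-f(U)\big)$$
is $j$-resonant. Differentiating each entry in $t$, and using \eqref{resolvent}, we find
$$|\Delta(t)|=\int_0^ta(t')\,dt',\qquad a(t)=\sum_{n\ge1}\xi^k_n[V]\Big(1-\frac{h_j}{h_k}\Big)(n\theta)=\sum_{p\ge1}K_V^p1(0).$$
The function $a$ is non-decreasing and log-convex. Put $T=c_1T_j$.

Both parts use the same continuity argument. We assume a bound on $|\Delta(t)|$, show that $\chi_k(te_0)$ is finite, and improve the bound strictly. The assumed bound is a closed condition on $t$ by monotone convergence, and the improvement makes it open by Lemma \ref{smooth}. It holds at $t=0$, so it holds on the whole interval considered.

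\medskip\noindent
1) Let $Q=\|\sum_{p\ge0}K_v^p\|$. By \eqref{resolvent} and Propositions \ref{shiftprop} and \ref{harnackprop},
$$1\le Q\le C\rho^2(\chi_k/\chi_j)^2 .$$
Assume that $t+|\Delta(t)|\le\eta T$, where $0<\eta\le1$. Lemma \ref{sources} applies to $(te_0+\Delta(t))/\eta$. By convexity along the ray through this point, $\Gamma_{j,j}[V]-\Gamma_{j,j}\le C\eta$.

Choose $\eta=c/(\rho^2Q)$, with $c$ so small that \eqref{Knorm} gives $\|K_V-K_v\|\le1/2Q$. Then $\|\sum_{p\ge0} K_V^p\|\le2Q$, and therefore
$$1+a(t)\le2Q,\qquad \chi_k(te_0)\le CQ\chi_j\le CQ\chi_k .$$
In particular, $t+|\Delta(t)|\le2Qt$. This improves the assumption for all $t\le t_1=\eta T/4Q$, so the displayed bounds hold at $t_1$.

Convexity of $t\mapsto\chi_k(te_0)$ now gives
$$T_k\ge t_1/CQ\ge c\,\rho^{-2}Q^{-3}T_j,$$
which proves 1).

\medskip\noindent
2) Suppose $b_{j,k}\le\beta<1$. Then $a(0)\le\beta$. Also $b_{j,j}\le\beta$, so $\Gamma_{j,j}\le C\beta$ on $I_j$ by Proposition \ref{shiftprop}.

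Let $t\le T/2$, and assume $|\Delta(t)|\le\eta T/2$, where $0<\eta\le1$. Lemma \ref{sources} applies to $2te_0$. By log-convexity in $t$,
$$\Gamma_{j,j}[V(W^j(te_0))]\le C\sqrt\beta .$$
It also applies to $te_0+\Delta(t)/\eta$. By convexity along the ray from $te_0$ through this point,
$$\Gamma_{j,j}[V]\le C\big(\sqrt\beta+\eta\big).$$

Choose $\eta=c\rho^{-2}$ and $\beta\le\eta^2$, with $c$ so small that \eqref{Knorm} gives $\|K_V\|\le1/2$. Then $a(t)\le1$ and $\chi_k(te_0)\le C\chi_k$. Since $a$ is log-convex,
$$|\Delta(t)|\le t\int_0^1\beta^{1-s}\,ds\le\frac{T}{2\log(1/\beta)} .$$
If in addition $\beta<e^{-1/\eta}$, this improves the assumption. So $\chi_k(te_0)\le C\chi_k$ at $t=T/2$, and convexity gives $T_k\ge cT$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Put $M=\log_8\Xi$. We first show that at most $12M$ levels are irregular.

Each irregular $j$ is the right endpoint of an interval $(i,j]$ over which $\log_8\chi$ increases by more than $(j-i)/12$. Given finitely many irregular levels, take such an interval for the largest one, then for the largest one not yet covered, and so on. These intervals are disjoint, so their total length is at most $12M$.

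Choose an integer $L\ge1$ with $c_2^{1/L}\ge8^{-\kappa}$. Suppose that $j$ is regular and
\begin{equation}\label{quiet}
\chi_{j+L}\le(1+\eps)\,\chi_{j-m},
\end{equation}
where $0<\eps\le1$ and $m\ge1$. Proposition \ref{harnackprop} then gives $b_{j,j+L}\le C(\eps+8^{-m/4})$. Fix $\eps$ and $m$, depending only on $L$, so that this is at most $\beta(8^L)$. Since
$$\sum_j\big(\log_8\chi_{j+L}-\log_8\chi_{j-m}\big)\le(L+m)M,$$
condition \eqref{quiet} fails for at most $C_LM$ levels. Here $C_L$ depends only on $L$.

Let $j_0$ be the first regular level, so that $j_0\le12M+1$. Let $j_{i+1}$ be the first regular level that is at least $j_i+L$. Call the step from $j_i$ to $j_{i+1}$ \emph{quiet} if $j_{i+1}=j_i+L$ and \eqref{quiet} holds at $j_i$. At most $(C_L+12)M$ steps are not quiet, and their total length is at most $L(C_L+12)M+12M$.

Apply Lemma \ref{start} at $j_0$. Apply part 2) of Lemma \ref{step} to the quiet steps, and part 1) to the others. The ratios $\chi_{j_{i+1}}/\chi_{j_i}$ have product at most $\Xi$. So for every $i$,
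$$T_{j_i}\ge c_*\,c_2^{\,i}\,\Xi^{-A},$$
where $A$ depends only on $L$. Take $i=\lceil J/L\rceil$. Then $j_i\ge J$ and $c_2^{\,i}\ge c_2\delta_J^\kappa$.
\end{proof}

\section{A bound on the Harnack constant}\label{harnack}

In this section we prove Proposition \ref{harnackprop}. A path that ends at a resonance can be continued by any path of a lower level. To use this, we must know that the continuations have nearly the same total weight as paths starting at $0$. Define
$$H_j=\frac{\sup_{I_j}X_j}{\chi_j}\quad(j\ge1),\qquad L_i=\inf_{I_i}X_{i-1}\quad(i\ge0),$$
and set $H_j=1$ for $j\le0$.

\begin{lemma}\label{continue}
If $V\ge v$ and $1\le j\le k$, then
$$b_{j,k}[V]\le2\sum_{l=0}^j8^{-l/2}\,\frac{\chi_k[V]-\chi_{j-l-1}}{L_{j-l}} .$$
\end{lemma}

\begin{proof}
Let $0\le i\le j$. Write $h_k=h_{i-1}+(h_k-h_{i-1})$, and cut each path at the last point where the second summand is chosen. For the quantities formed with $V$, this gives
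$$\chi_k=\chi_{i-1}+\sum_{n\ge1}\xi^k_n\Big(1-\frac{h_{i-1}}{h_k}\Big)(n\theta)\,X_{i-1}(n\theta).$$
By \eqref{hsize}, $h_{i-1}\le h_k/2$ on $I_i$. Since $V\ge v$, it follows that
$$\sum_{n\ge1,\ n\theta\in I_i}\xi^k_n[V]\le2\,\frac{\chi_k[V]-\chi_{i-1}}{L_i} .$$
Multiply by $8^{-(j-i)/2}$ and sum over $i$.
\end{proof}

\begin{lemma}\label{threepoint}
For every $i\ge0$, we have $L_i\ge\chi_{i-2}^{3/2}\,(H_{i-1}\chi_{i-1})^{-1/2}$.
\end{lemma}

\begin{proof}
For $i\le1$ both sides equal $1$. Let $i\ge2$ and $|y|\le\delta_i$. We claim that for all $x$,
$$h_{i-2}(x)\le h_{i-1}(x+y)^{2/3}\,h_{i-1}(x-2y)^{1/3}.$$
If $\|x\|\ge2\delta_i$, this follows from log-convexity of $h_{i-1}$ and from $h_{i-2}\le h_{i-1}$. Otherwise $x+y$ and $x-2y$ lie in $I_{i-1}$, and it follows from \eqref{hsize}.

Multiply along paths and apply H\"older's inequality to obtain
$$\chi_{i-2}\le X_{i-1}(y)^{2/3}X_{i-1}(-2y)^{1/3}.$$
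Finally, $X_{i-1}(-2y)\le H_{i-1}\chi_{i-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{harnackprop}]
For every integer $j$ put
$$N_j=\max_{i\le j}8^{-(j-i)/12}\chi_j/\chi_i\ \ge1 .$$
A level $j\ge1$ is regular exactly when $N_j=1$. We show by induction that $H_j\le C_1N_j^3$, for an absolute constant $C_1\ge1$. This is clear for $j\le0$.

Let $j\ge1$ and $0\le l\le j$. Put $i=j-l$ and $P=8^{(l+2)/12}N_j$. Each of the numbers $\chi_j/\chi_{i-2}$, $\chi_{i-1}/\chi_{i-2}$ and $N_{i-1}$ is at most $P$. By Lemma \ref{threepoint} and the induction hypothesis,
\begin{equation}\label{isotropy}
\frac{\chi_j}{L_{j-l}}\le\frac{\chi_j}{\chi_{i-2}}\Big(\frac{\chi_{i-1}}{\chi_{i-2}}\Big)^{1/2}H_{i-1}^{1/2}\le C_1^{1/2}P^3\le3\,C_1^{1/2}\,8^{l/4}N_j^3 .
\end{equation}
Lemma \ref{continue} now gives $b_{j,j}\le CC_1^{1/2}N_j^3$, and Proposition \ref{shiftprop} gives
$$H_j\le C(1+b_{j,j})\le C'C_1^{1/2}N_j^3 .$$
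The constant $C'\ge1$ is absolute and does not depend on $C_1$. So the induction closes with $C_1=C'^2$.

For regular $j$, substituting \eqref{isotropy} into Lemma \ref{continue} proves the proposition.
\end{proof}

\section{Shift inequality}\label{shift}

This section uses only the definitions and the properties of $h_k$. All quantities are formed with the given $V$. The idea is to slide a path until one of its points is exactly resonant. By convexity, one of the two directions does not decrease the weight.

\begin{proof}[Proof of Proposition \ref{shiftprop}]
Write $h=h_k$, $\xi=\xi^k$ and $\omega=\omega_j$. Fix a path $0=n_0<\dots<n_p=n$, and put
$$P(y)=\prod_{i=1}^pV_{n_i-n_{i-1}}\ \prod_{i=0}^ph(y+n_i\theta).$$
The path contributes $P(x)/h(x)$ to $g^k_n(x)$. Unless it vanishes identically, $P$ is log-convex, hence convex, between consecutive points of the set
$$E=\{-n_i\theta:0\le i\le p\}+\fZ .$$
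Note that $0\in E$.

Since $h$ is even, $P(-n_i\theta)$ is $h(0)$ times the weights of two paths starting at $0$. The first is the part before $n_i$, read backwards. The second is the part after $n_i$. Summing over all paths that contain a given integer $a$, we get
\begin{equation}\label{factor}
\sum_{\text{paths through }a}P(-a\theta)=h(0)\,\xi_a\,\xi_{n-a}.
\end{equation}

For any $x$, convexity gives $P(x)\le\sum_iP(-n_i\theta)$. Hence
$$X_k(x)\le\frac{h(0)}{h(x)}\,\chi_k^2\le2\delta_k^{-2}\chi_k^2 .$$

Now let $x\in I_j$, say $0\le x\le\delta_j$; the other sign is symmetric. Let $y_-\le x<y_+$ be the neighbors of $x$ in $E$. Then $y_-\ge0$, so $\omega(y_-)=1$. Write $x=(1-t)y_-+ty_+$. We have $t\le x/y_+$, and therefore
$$t\le\min\big(1,\delta_j/\|y_+\|\big)\le8\,\omega(y_+)^2 .$$
By convexity, $P(x)\le8\sum_i\omega(n_i\theta)^2P(-n_i\theta)$. By \eqref{hsize}, $h(0)/h(x)\le20\rho^2$. So \eqref{factor} gives
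$$g^k_n(x)\le160\,\rho^2\sum_{a+a'=n}\omega(a\theta)^2\,\xi_a\,\xi_{a'} .$$
Summing over $n$ proves the bound on $X_k(x)$.

If also $x+n\theta\in I_j$, then $\|a'\theta\|\le\|a\theta\|+2\delta_j$. Hence $\omega(a\theta)\le3\,\omega(a'\theta)$, and
$$\Gamma_{j,k}(x)\le480\,\rho^2\sum_{a+a'\ge1}\omega(a\theta)\xi_a\,\omega(a'\theta)\xi_{a'}=480\,\rho^2\big((1+b_{j,k})^2-1\big).$$
This is the bound on $\Gamma_{j,k}$.
\end{proof}

\section{Invariant tori}

\begin{proof}[Proof of Theorem \ref{tori}]
We repeat the argument at $z=\zeta z^*$, with constants now allowed to depend on $d$. The notation changes as follows.
\begin{itemize}
\item Sequences are indexed by $\nu\in\fZ^d_{\ge0}$, and $n\theta$ becomes $\nu\cdot\theta$. The mass of a tree is $|\nu|$. A path is a chain increasing in the coordinatewise order.
\item $W_\nu$ and $\Delta_\nu$ are vectors, and $e_0$ is the vector $(1,\dots,1)$ placed at $\nu=0$.
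\item $f(W)$ and $V(W)$ are the gradient and the Hessian of $\cF$ at $\log z+W$. So each $V(W)_\nu$ is a symmetric non-negative matrix.
\item $g_\nu(x)$ is the corresponding sum of matrix products, with later steps on the left and $g_0$ the identity. The operator $K_V$ acts on row vectors.
\item In norms, and in $X$, $\chi$, $b$ and $\Gamma$ as they appear in estimates, a vector or matrix is replaced by the sum of its entries. Thus $\chi_j=d$ for $j\le0$, and $\Xi=d+\zeta(u^*)'(\zeta)$.
\end{itemize}

Lemma \ref{count} is unchanged. The inequality of Section \ref{disk} applies to each coordinate of $u$ that is not identically zero. So $0<r<\infty$ and $u^*(r)<\infty$.

Since the matrices $V_\nu$ are symmetric, reading a path backwards transposes its weight. The right side of \eqref{factor} becomes $h(0)\,\xi_{\nu-a}\,\xi_a^{\mathsf T}$. The sum of entries is submultiplicative and invariant under transposition, so Proposition \ref{shiftprop} still holds.

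Lemmas \ref{smooth}--\ref{step} and Propositions \ref{upper} and \ref{lower} use only positivity, Lemma \ref{count}, and Propositions \ref{shiftprop} and \ref{harnackprop}. So it remains to examine Proposition \ref{harnackprop}. Lemma \ref{continue} holds with $L_i$ defined as the infimum over $I_i$ of the \emph{smallest column sum} of the matrix $X_{i-1}(x)$.

Suppose first that $\Xi\le B$ for all $\zeta<r$. Column sums are at least $1$, so $\chi_j/L_i\le B$. By Lemma \ref{continue}, Proposition \ref{harnackprop} then holds with a constant depending on $B$. The proof of the Main Theorem gives $\Xi\ge c\,(r-\zeta)^{-\sigma}$ for some $c,\sigma>0$, a contradiction. Hence $\Xi\to\infty$. In particular, the boundary values of $u^*$ are not Lipschitz.

Suppose now that all coordinates of all exponents $k$ lie in $[1,R]$. Then the entries of each matrix $V(W)_\nu$ are within a factor $R^2$ of one another. The same is true of the column sums of $X_{i-1}(x)$. So $L_i$ is at least $1/(dR^2)$ times the infimum of the sum of all entries, and Lemma \ref{threepoint} holds up to this factor. The induction of Section \ref{harnack} goes through with constants depending on $d$ and $R$. The proof of the Main Theorem now gives the power bound.
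\end{proof}

\end{document}
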